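\documentclass[leqno, notitlepage]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Fq}{\ensuremath{\mathbb{F}_{q^2}}}
\newcommand{\X}{\ensuremath{\mathfrak{X}}}
\newcommand{\Y}{\ensuremath{\mathfrak{Y}}}
\newcommand{\K}{\ensuremath{\mathcal{K}}}
\newcommand{\id}{\ensuremath{\mathbf{1}}}
\newcommand{\pair}[2]{\left<#1,#2\right>}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\allowdisplaybreaks
\begin{document}
\title{The Nonexistence of Steiner Systems in Hermitian Polar Spaces of Rank at Least Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $t$-Steiner system in a polar space of rank $n$ is a set of generators containing each totally isotropic $t$-space exactly once. It is shown that a finite Hermitian polar space of rank $n \ge 4$ has no such system with $1<t<n$. This proves a conjecture of Schmidt and Wei{\ss} for these spaces, and implies that their collinearity graphs are not point graphs of partial geometries. For $2 \le t \le n-2$, every packing of the $t$-spaces of $H(2n,q^2)$ by generators is shown to miss a proportion of them that is bounded below independently of the rank. The main tool is a nonlinear inequality for the distance distribution of an arbitrary set of generators.
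\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Our aim is to decide when the totally isotropic subspaces of a given dimension in a Hermitian polar space can be partitioned by generators. A \emph{$t$-Steiner system} in a finite classical polar space of rank $n$ is a set of generators (maximal totally isotropic subspaces) such that every totally isotropic $t$-space lies in exactly one of them. These are the regular systems of index one, in the terminology going back to Segre \cite{segre}. For $t=1$ they are the spreads, and for $t=n$ one must take all generators. For $1<t<n$, the only known examples are the two families of generators of a hyperbolic quadric, which have $t=n-1$. Schmidt and Wei{\ss} \cite{schmidt-weiss} conjectured that there are no others.

The symplectic spaces of rank three were treated in \cite{thomas} and \cite{cooperstein-pasini}, and the elliptic quadric $Q^-(7,2)$ in \cite{panigrahi} (see also \cite{cmps} for further cases of small rank). The strongest general result known to us is that of \cite{schmidt-weiss}, obtained from Delsarte's inequalities \cite{delsarte}. It shows that a counterexample to the conjecture must lie in a Hermitian space $H(2n,q^2)$ or in an elliptic quadric $Q^-(2n+1,q)$, and that either $t=2$ and $n$ is odd, or $t=n-1$ and $q \ne 2$. Thus infinitely many Hermitian cases were left open over every field.

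We prove the conjecture for all Hermitian polar spaces of rank at least four, over every field (Theorem~\ref{thm:main}). The central case is $t=2$. A $2$-Steiner system in $H(2n,q^2)$ would have $(q^{2n+1}+1)(q^{2n-1}+1)$ members. We show in Theorem~\ref{thm:packing} that, for $n \ge 4$, any set $Y$ of generators meeting pairwise in at most a point satisfies
\[
|Y| < (q^{2n+1}+1)(q^{2n-1}+1) - q^{4n-5}.
\]
So for fixed $q$ the size of a Steiner system cannot even be approached asymptotically as the rank grows. This is not a proof of the whole conjecture: among Hermitian spaces the case $t=2$ in $H(6,q^2)$ is left undecided, and elliptic quadrics are not treated.

The proof rests on a small space of functions on the generators of $H(2n-1,q^2)$, namely the kernel of the operator that sums a function over each pencil. Positivity of the projection onto this space was used by Vanhove \cite{vanhove}, and its rank by Ihringer \cite{ihringer}, to bound partial spreads. The entrywise square of the projection is an affine function of the number of points common to two generators. This reflects the vanishing of certain Krein parameters, whose use in the study of designs is developed by Bamberg and Lansdown \cite{bamberg-lansdown}. We compare the projection with its entrywise square on every nondegenerate hyperplane of $H(2n,q^2)$, by the trace argument behind the Welch bound \cite{welch}, and then sum over the hyperplanes. The outcome (Theorem~\ref{thm:inequality}) is an \emph{upper} bound for a quantity that Delsarte's inequalities require to be nonnegative.

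Section~\ref{sec:review} collects the facts we need about Hermitian polar spaces and Steiner systems. The space of functions is introduced in Section~\ref{sec:functions}, where the inequality is proved. Section~\ref{sec:nonexistence} contains the nonexistence theorems and ends with a description of what the method yields in rank three.

All dimensions are vector space dimensions, except in the symbols for the polar spaces themselves. \emph{Points} and \emph{lines} are totally isotropic subspaces of dimension one and two. The letter $q$ denotes an arbitrary prime power and all Hermitian forms are over \Fq. Functions on finite sets are real valued and carry the standard inner product.


\section{Hermitian Polar Spaces and Their Steiner Systems}
\label{sec:review}

\subsection{The Generators}
\label{sec:generators}
The polar spaces $H(2n-1,q^2)$ and $H(2n,q^2)$ consist of the totally isotropic subspaces of a nondegenerate Hermitian space of dimension $2n$ and $2n+1$ respectively. Both have \emph{rank} $n$, which is the dimension of their generators. We denote their sets of generators by $\X_n$ and $\Y_n$ respectively. The distance between two generators is
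\[
\partial(x,y) = n - \dim (x \cap y).
\]
A totally isotropic $i$-space contains
\[
[i] = \frac{q^{2i}-1}{q^2-1}
\]
points. The following facts are standard (see \cite{bcn}, Section~9.4).

\begin{enumerate}
\item[(a)] The space $H(2n-1,q^2)$ has $[n](q^{2n-1}+1)$ points and the space $H(2n,q^2)$ has $[n](q^{2n+1}+1)$ points.
\item[(b)] The unitary group is transitive on ordered pairs of generators at a given distance.
\item[(c)] A totally isotropic $(n-1)$-space of $H(2n-1,q^2)$ lies in $q+1$ generators, which are said to form a \emph{pencil}. Given a pencil and $x \in \X_n$, there is an $i$ such that one member of the pencil is at distance $i$ from $x$ and the other $q$ are at distance $i+1$. Every $i$ with $0 \le i <n$ occurs.
\item[(d)] For $x \in \X_n$,
\[
\sum_{y \in \X_n} z^{\partial(x,y)} = \prod_{i=1}^n (1+q^{2i-1}z).
\]
\end{enumerate}

A nondegenerate hyperplane $H$ of the space underlying $H(2n,q^2)$ carries a copy of $H(2n-1,q^2)$. For $Y \subset \Y_n$ we write
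\[
Y_H = \{y \in Y \,|\, y \subset H\}
\]
and regard $Y_H$ as a subset of $\X_n$.

\subsection{Steiner Systems and Their Residues}
\label{sec:residues}
A set $Y$ of generators is a \emph{partial $t$-Steiner system} if every totally isotropic $t$-space lies in at most one member of $Y$. The $t$-spaces lying in a member of $Y$ are said to be \emph{covered}. If all of them are covered, $Y$ is a $t$-Steiner system.

Let $S$ be a totally isotropic $i$-space with $i<t$. Then $S^\perp/S$ carries a Hermitian polar space of the same kind and of rank $n-i$. The \emph{residue} of $Y$ at $S$ is
\[
\{y/S \,|\, y \in Y,\ S \subset y\}.
\]
If $Y$ is a (partial) $t$-Steiner system, its residue is a (partial) $(t-i)$-Steiner system.

\begin{lemma}
\label{lem:section}
Let $Y$ be a $t$-Steiner system in $H(2n,q^2)$, where $1 \le t \le n$, and let $H$ be a nondegenerate hyperplane. Then every totally isotropic $(t-1)$-space $S \subset H$ lies in exactly $q+1$ members of $Y_H$.
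\end{lemma}

\begin{proof}
Let $r=n-t+1$. The residue of $Y$ at $S$ is a spread of $H(2r,q^2)$, so it has $q^{2r+1}+1$ members by (a). The subspace $(H \cap S^\perp)/S$ is a nondegenerate hyperplane of $S^\perp/S$. Suppose that it contains $a$ members of the spread. It meets each of the others in an $(r-1)$-space, so counting its points gives
\[
a[r] + (q^{2r+1}+1-a)[r-1] = (q^{2r-1}+1)[r].
\]
Since $[r]-[r-1] = q^{2r-2}$ and $[r]-q^2[r-1]=1$, this reads $aq^{2r-2} = q^{2r-1}+q^{2r-2}$.
\end{proof}


\section{An Inequality for Sets of Generators}
\label{sec:functions}

\subsection{The Space $\K_n$}
Let $\mathfrak{P}_n$ be the set of totally isotropic $(n-1)$-spaces of $H(2n-1,q^2)$. There are projections
\[
\mathfrak{P}_n \stackrel{\pi_1}{\longleftarrow}
\{(S,x) \in \mathfrak{P}_n \times \X_n \,|\, S \subset x\}
\stackrel{\pi_2}{\longrightarrow} \X_n.
\]
Write $\pi_2^*$ for the pullback of functions and $(\pi_1)_!$ for summation over fibers, and define
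\[
\K_n = \ker \left( (\pi_1)_!\, \pi_2^* \right).
\]
Thus $\K_n$ consists of the functions on $\X_n$ whose sum over every pencil is zero. From now on we set
\begin{equation}
\label{eq:m}
m = \frac{q(q^{2n-1}+1)}{q+1}.
\end{equation}
The next result is known (compare \cite{vanhove} and \cite{ihringer}). We include a proof for completeness.

\begin{prop}
\label{prop:vectors}
The space $\K_n$ has dimension $m$, and it contains vectors $v_x$, $x \in \X_n$, such that
\[
\pair{v_x}{v_y} = (-q)^{-\partial(x,y)}.
\]
\end{prop}

\begin{proof}
By (c), the function $y \mapsto (-q)^{-\partial(x,y)}$ belongs to $\K_n$ for every $x$. Hence the orthogonal projection $P$ onto $\K_n$ is nonzero. It commutes with the unitary group, so by (b) its matrix entries have the form $P_{xy} = f(\partial(x,y))$. The columns of $P$ lie in $\K_n$, so (c) gives $f(i)+qf(i+1)=0$ for $0 \le i<n$. Therefore
\[
P_{xy} = f(0)(-q)^{-\partial(x,y)}, \qquad f(0)>0.
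\]
Comparing diagonal entries in $P^2=P$ gives $f(0) \sum_y q^{-2\partial(x,y)} = 1$. Taking the trace of $P$ and using (d), we obtain
\[
\dim \K_n = |\X_n| f(0) = \prod_{i=1}^n \frac{1+q^{2i-1}}{1+q^{2i-3}}
= \frac{1+q^{2n-1}}{1+q^{-1}} = m.
\]
For $v_x$ we take the column of $P$ indexed by $x$, divided by $\sqrt{f(0)}$.
\end{proof}

\subsection{Sets of Generators of $H(2n-1,q^2)$}
For $Z \subset \X_n$, define
\[
G_Z = \left( (-q)^{-\partial(x,y)} \right)_{x,y \in Z}, \qquad
T_j(Z) = \sum_{x,y \in Z} (-q)^{-j\partial(x,y)}.
\]
In particular, $T_0(Z)=|Z|^2$. We also set
\[
D(Z) = T_2(Z) - T_0(Z)/m.
\]

\begin{prop}
\label{prop:local}
For every $Z \subset \X_n$ we have $D(Z) \ge 0$ and
\[
0 \le T_1(Z) \le T_0(Z)/m + \sqrt{T_0(Z) D(Z)}.
\]
If $D(Z)=0$, then every eigenvalue of $G_Z$ is $0$ or $|Z|/m$.
\end{prop}

\begin{proof}
We may assume that $Z$ is nonempty. Let $\theta_1 \ge \dots \ge \theta_m \ge 0$ be the eigenvalues of the operator $u \mapsto \sum_{x \in Z} \pair{u}{v_x} v_x$ on $\K_n$. Since $G_Z$ is the Gram matrix of the vectors $v_x$, $x \in Z$, its nonzero eigenvalues are the nonzero $\theta_i$, with the same multiplicities. The traces of $G_Z$ and $G_Z^2$ are therefore
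\[
\sum_i \theta_i = |Z|, \qquad \sum_i \theta_i^2 = T_2(Z),
\]
and so
\[
D(Z) = \sum_{i=1}^m \left( \theta_i - |Z|/m \right)^2.
\]
This proves the first and last assertions. It also shows that $\theta_1 \le |Z|/m + \sqrt{D(Z)}$. Finally, if $\id$ is the all-ones vector, then $T_1(Z) = \id^{T} G_Z \id$ lies between $0$ and $|Z|\theta_1$.
\end{proof}

\begin{cor}
\label{cor:regular}
Suppose that every point of $H(2n-1,q^2)$ lies in exactly $\lambda>0$ members of $Z$. Then $|Z| = \lambda(q^{2n-1}+1)$, and every eigenvalue of $G_Z$ is $0$ or $\lambda(q+1)/q$.
\end{cor}

\begin{proof}
The value of $|Z|$ follows from (a), and it gives $|Z|/m = \lambda(q+1)/q$. For $x \in Z$, the identity $q^{2i} = 1+(q^2-1)[i]$ yields
\[
\sum_{y \in Z} q^{2\dim(x \cap y)} = |Z| + (q^2-1)[n]\lambda = \lambda q^{2n-1}(q+1).
\]
Dividing by $q^{2n}$ and summing over $x$, we find that $D(Z)=0$.
\end{proof}

\subsection{Sets of Generators of $H(2n,q^2)$}
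For a nonempty subset $Y \subset \Y_n$, define
\[
s_j = \frac{1}{|Y|} \sum_{x,y \in Y} (-q)^{-j\partial(x,y)}, \qquad
\Delta = s_4 - s_2/m,
\]
where $m$ is still given by \eqref{eq:m}. These numbers depend only on the distance distribution of $Y$.

\begin{theorem}
\label{thm:inequality}
For every nonempty set of generators of $H(2n,q^2)$ we have $\Delta \ge 0$ and
\begin{equation}
\label{eq:inequality}
0 \le s_3 \le s_2/m + \sqrt{s_2 \Delta}.
\end{equation}
\end{theorem}

The lower bound in \eqref{eq:inequality} is one of Delsarte's inequalities. The proof of the theorem uses the following count.

\begin{lemma}
\label{lem:hyperplanes}
Two generators $x,y \in \Y_n$, not necessarily distinct, lie in exactly $q^{2\dim(x \cap y)}$ common nondegenerate hyperplanes.
\end{lemma}

\begin{proof}
Let $i = \dim(x \cap y)$. The hyperplanes in question correspond, under the polarity, to the nonisotropic $1$-spaces of $(x+y)^\perp$. This space has dimension $(2n+1)-(2n-i) = i+1$. An isotropic vector orthogonal to a generator belongs to that generator, by maximality. So the isotropic vectors of $(x+y)^\perp$ are exactly those of $x \cap y$. The required number is thus $[i+1]-[i] = q^{2i}$.
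\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inequality}]
Let $H$ run over the nondegenerate hyperplanes. By Lemma~\ref{lem:hyperplanes},
\[
\sum_H T_j(Y_H) = \sum_{x,y \in Y} q^{2n-2\partial(x,y)} (-q)^{-j\partial(x,y)}
= q^{2n} |Y| s_{j+2}.
\]
Hence $q^{2n}|Y|\Delta = \sum_H D(Y_H) \ge 0$. Proposition~\ref{prop:local} and the Cauchy--Schwarz inequality give
\[
0 \le \sum_H T_1(Y_H) \le \frac{1}{m} \sum_H T_0(Y_H)
+ \Bigl( \sum_H T_0(Y_H) \Bigr)^{1/2} \Bigl( \sum_H D(Y_H) \Bigr)^{1/2}.
\]
Division by $q^{2n}|Y|$ turns this into \eqref{eq:inequality}.
\end{proof}


\section{Nonexistence of Steiner Systems}
\label{sec:nonexistence}

\subsection{Systems of Strength Two}
Let $Y$ be a nonempty partial $2$-Steiner system in $H(2n,q^2)$, $n \ge 2$. Distinct members of $Y$ are then disjoint or meet in a point. Let $k$ be the average, over $x \in Y$, of the number of other members meeting $x$. Then
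\begin{equation}
\label{eq:sj}
s_j = 1 + (-q)^{-jn} \left( |Y|-1 + ((-q)^j-1)k \right).
\end{equation}

The residue of $Y$ at a point is a partial spread of $H(2n-2,q^2)$. By (a), every point therefore lies in at most $q^{2n-1}+1$ members of $Y$. Consequently $|Y| \le M_0$ and $k \le k_0$, where
\[
M_0 = (q^{2n+1}+1)(q^{2n-1}+1), \qquad k_0 = q^{2n-1}[n].
\]
By (a) again, there are $[n][n-1]M_0$ incident point-line pairs, and each generator contains $[n][n-1]$ of them. So the proportion of lines covered by $Y$ is $|Y|/M_0$.

\begin{lemma}
\label{lem:values}
Let $\sigma_j$ be the value of the right hand side of \eqref{eq:sj} at $|Y|=M_0$, $k=k_0$. Then
\[
\sigma_2 = (q+1)(q^{2n-1}+1), \qquad
\sigma_3 = 1 + (-1)^{n-1} \sum_{i=2-n}^{n-2} q^i, \qquad
\sigma_4 = q+2+q^{-1}.
\]
In particular, $\sigma_4 = \sigma_2/m$.
\end{lemma}

\begin{proof}
Substitute the identities
\begin{align*}
M_0-1 &= q^{4n} + q^{2n+1} + q^{2n-1}, \\
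(q^2-1)k_0 &= q^{4n-1} - q^{2n-1}, \\
(q^3+1)k_0 &= q^{2n-1}(q^2-q+1)\sum_{i=0}^{2n-1} q^i
= q^{4n} + q^{2n-1} + \sum_{i=2n+1}^{4n-2} q^i, \\
(q^4-1)k_0 &= q^{4n+1} + q^{4n-1} - q^{2n+1} - q^{2n-1}
\end{align*}
into \eqref{eq:sj}.
\end{proof}

For a Steiner system we thus have $\Delta=0$, and Theorem~\ref{thm:inequality} requires $0 \le \sigma_3 \le q+2+q^{-1}$. The lower bound fails for even $n \ge 4$, which is the case excluded in \cite{schmidt-weiss}. The upper bound fails for odd $n \ge 5$. Both failures persist when $Y$ is merely close to a Steiner system.

\begin{theorem}
\label{thm:packing}
Let $n \ge 4$. Every partial $2$-Steiner system $Y$ in $H(2n,q^2)$ satisfies
\[
|Y| < (q^{2n+1}+1)(q^{2n-1}+1) - q^{4n-5}.
\]
\end{theorem}

\begin{proof}
We may assume that $Y$ is nonempty. Write
\[
|Y| = M_0 - \delta q^{4n}, \qquad k = k_0 - \varepsilon q^{4n}, \qquad \delta,\varepsilon \ge 0,
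\]
and suppose, for a contradiction, that $\delta \le q^{-5}$. By \eqref{eq:sj},
\begin{align*}
s_2 &= \sigma_2 - q^{2n} \left( \delta + (q^2-1)\varepsilon \right), \\
s_3 &= \sigma_3 + (-q)^n \left( (q^3+1)\varepsilon - \delta \right), \\
s_4 &= \sigma_4 - \delta - (q^4-1)\varepsilon.
\end{align*}
Since $\sigma_4 = \sigma_2/m$ and $q^{2n}/m < q+1$, we have
\begin{equation}
\label{eq:Delta}
\begin{split}
0 \le \Delta &\le (q+1)\left( \delta + (q^2-1)\varepsilon \right) - \delta - (q^4-1)\varepsilon \\
&= q\delta - q(q-1)(q^2-1)\varepsilon.
\end{split}
\end{equation}
It follows that
\[
0 \le (q^3+1)\varepsilon \le \frac{q^2-q+1}{(q-1)^2}\, \delta \le 3\delta,
\]
and therefore
\begin{equation}
\label{eq:s3}
|s_3 - \sigma_3| \le 2\delta q^n \le 2q^{n-5} \le \tfrac12 q^{n-3}.
\end{equation}

Next, \eqref{eq:Delta} gives $\Delta \le q^{-4}$. Since $s_2 \le \sigma_2$,
\begin{equation}
\label{eq:root}
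s_2 \Delta \le q^{2n-4}(1+q^{-1})(1+q^{1-2n}) \le q^{2n-4}\left( 1+\tfrac12 q^{-1} \right)^2.
\end{equation}
The last step amounts to $(1+q^{-1})q^{1-2n} \le \frac14 q^{-2}$, which holds because $q^{2n-3} \ge 6$. We also have $s_2/m \le \sigma_2/m = q+2+q^{-1}$. Inserting \eqref{eq:s3} and \eqref{eq:root} into Theorem~\ref{thm:inequality}, we obtain
\begin{equation}
\label{eq:range}
-\tfrac12 q^{n-3} \le \sigma_3 \le q+2+q^{-1} + q^{n-3} + q^{n-2}.
\end{equation}

Now apply Lemma~\ref{lem:values}. If $n$ is even, the sum in the formula for $\sigma_3$ contains the terms $1$ and $q^{n-2}$. Hence $\sigma_3 \le -q^{n-2}$, contrary to \eqref{eq:range}. If $n$ is odd, then $n \ge 5$, and the sum contains the six distinct terms $q^{-2}$, $q^{-1}$, $1$, $q$, $q^{n-3}$ and $q^{n-2}$. Hence
\[
\sigma_3 > q+2+q^{-1} + q^{n-3} + q^{n-2},
\]
again contrary to \eqref{eq:range}.
\end{proof}

\subsection{Systems of Strength Three in Rank Four}
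Passing to residues will reduce every strength $t$ with $2 \le t \le n-2$ to Theorem~\ref{thm:packing}. The strength $t=n-1$ reduces instead to the following statement, for which a single hyperplane suffices.

\begin{prop}
\label{prop:rank4}
There is no $3$-Steiner system in $H(8,q^2)$.
\end{prop}

\begin{proof}
Suppose that $Y$ is such a system. Fix a nondegenerate hyperplane $H$ and let $Z=Y_H$. By Lemma~\ref{lem:section}, every line in $H$ lies in $q+1$ members of $Z$. A point in $H$ lies on $[3](q^5+1)$ lines in $H$, and a generator through that point contains $[3]$ of them. So every point in $H$ lies in
\[
\lambda = (q+1)(q^5+1)
\]
members of $Z$. By Corollary~\ref{cor:regular}, $|Z| = \lambda(q^7+1)$ and the eigenvalues of $G_Z$ belong to
\begin{equation}
\label{eq:spectrum}
\left\{ 0,\ (q+1)^2(q^5+1)/q \right\}.
\end{equation}

We now compute the row sums of $G_Z$. Let $\ell(i)$ be the number of $2$-spaces in an $i$-space over \Fq, so that $\ell(4) = (q^4+1)(q^4+q^2+1)$. For $i=0,1,2$ one checks directly that
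\[
(-q)^i = 1 - (q+1)[i] + q(q+1)^2 \ell(i).
\]
Fix $x \in Z$. Every other member of $Z$ meets $x$ in dimension at most two. Each point of $x$ lies in $\lambda-1$ other members, and each line of $x$ lies in $q$ other members. Therefore
\begin{align*}
\sum_{y \in Z,\, y \ne x} (-q)^{\dim(x \cap y)}
&= |Z|-1 - (q+1)[4](\lambda-1) + q^2(q+1)^2 \ell(4) \\
&= q^8 + 2q^7 + q^6 + q^5 + q^4 + q^3.
\end{align*}
Dividing by $q^4$ and adding the diagonal entry $1$, we see that every row of $G_Z$ has sum $(q+1)^2(q^3+1)/q$. This number is then an eigenvalue of $G_Z$, which contradicts \eqref{eq:spectrum}.
\end{proof}

\subsection{Systems of Arbitrary Strength}
The two preceding results combine to give the main theorem.

\begin{theorem}
\label{thm:main}
Let $n \ge 4$ and $1<t<n$. Then neither $H(2n-1,q^2)$ nor $H(2n,q^2)$ contains a $t$-Steiner system. Furthermore, if $t \le n-2$, then every partial $t$-Steiner system in $H(2n,q^2)$ leaves a proportion greater than $0.99\,q^{-5}$ of the totally isotropic $t$-spaces uncovered.
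\end{theorem}

\begin{proof}
We begin with the second statement. Let $r = n-t+2 \ge 4$. The residue at a totally isotropic $(t-2)$-space $S$ is a partial $2$-Steiner system in $H(2r,q^2)$. By Theorem~\ref{thm:packing}, the proportion of uncovered $t$-spaces among those containing $S$ exceeds
\[
\frac{q^{4r-5}}{(q^{2r+1}+1)(q^{2r-1}+1)} \ge \frac{q^{-5}}{(1+2^{-9})(1+2^{-7})} > 0.99\,q^{-5}.
\]
Averaging over $S$ proves the second statement.

It follows that a $t$-Steiner system in $H(2n,q^2)$ must have $t=n-1$. Its residue at a totally isotropic $(n-4)$-space would then contradict Proposition~\ref{prop:rank4}.

Finally, a $t$-Steiner system in $H(2n-1,q^2)$ has as a residue a spread $Z$ of $H(2r-1,q^2)$, where now $r=n-t+1 \ge 2$. Thas \cite{thas} showed that no such spread exists. This can also be seen by the rank argument of \cite{ihringer}. Indeed, $G_Z$ is the sum of a nonzero scalar matrix and a matrix of rank one, so its rank is at least $|Z|-1 = q^{2r-1}$, and this exceeds $\dim \K_r$.
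\end{proof}

\begin{cor}
The collinearity graph of a finite Hermitian polar space of rank $n \ge 4$ is not the point graph of a partial geometry.
\end{cor}

\begin{proof}
In the point graph of a partial geometry, every block is a clique attaining the Delsarte bound. For the collinearity graph of a polar space this bound is $[n]$, and the cliques attaining it are the generators. Every collinear pair of points would lie in exactly one block, so the blocks would form a $2$-Steiner system.
\end{proof}

\subsection{The Case of Rank Three}
The last paragraph of the proof of Theorem~\ref{thm:main} applies to $H(5,q^2)$ as well. For $H(6,q^2)$, however, Lemma~\ref{lem:values} gives $\sigma_3 = q+2+q^{-1}$. A $2$-Steiner system would thus attain the upper bound in \eqref{eq:inequality}, and we have not been able to exclude it. Its hyperplane sections would have the following structure.

\begin{prop}
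Let $Y$ be a $2$-Steiner system in $H(6,q^2)$ and let $H$ be a nondegenerate hyperplane. The graph on $Y_H$ in which two generators are adjacent when they meet in a point is strongly regular with parameters
\[
\left( (q+1)(q^5+1),\ \ q(q^4+q^2+1),\ \ q^4+q^2+q-1,\ \ (q^2+1)(q^2-q+1) \right).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:section}, every point in $H$ lies in $q+1$ members of $Y_H$. So the graph has $(q+1)(q^5+1)$ vertices and is regular of degree $q[3]$. Let $A$ be its adjacency matrix and $J$ the all-ones matrix. Then
\[
q^3 G_{Y_H} = (q^3+1)I + (q+1)A - J.
\]
By Corollary~\ref{cor:regular}, every eigenvalue of $G_{Y_H}$ is $0$ or $(q+1)^2/q$. Hence every eigenvalue of $A$ on $\id^\perp$ is $\tau = -(q^2-q+1)$ or $\theta = q^3+q-1$, and $(A-\theta I)(A-\tau I)$ is a multiple of $J$. Its diagonal entries show that the multiple is $q[3]+\theta\tau$. Thus two distinct nonadjacent vertices have $q[3]+\theta\tau$ common neighbors, and two adjacent vertices have $q[3]+\theta\tau+\theta+\tau$. These are the stated values.
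\end{proof}


\end{document}
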